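# Model Equivalence and Causal Discovery for Generalized Linear Directed Graphical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed graphical models for binary, categorical, count and mixed data are commonly built from generalized linear regressions of each variable on its parents. Such models can distinguish Markov equivalent graphs, but exactly which graphs they distinguish has been unknown, even for logistic regressions. We answer this question for canonical links and any combination of categorical, Gaussian, Poisson, binomial and similar variables. We give a graphical criterion for two directed acyclic graphs to define the same model. We also prove the analogue of Meek's conjecture, which characterizes when one model contains another. Together these results list all graphs that represent a generic distribution. In a logistic network, for example, what can be identified is precisely the Markov equivalence class and the parent set of every node with at least three parents. In the absence of categorical variables, we obtain identifiability for all parameter values.

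## 1. Introduction

A directed graphical model writes the density of a random vector $Y=(Y_v)_{v\in\mathcal V}$ as a product of conditional densities, one for each variable given its parents in a directed acyclic graph (DAG). How much of the DAG can be learned from observational data depends on the form of these conditionals. For unrestricted probability tables and for linear Gaussian regressions the answer is classical. Two DAGs give the same model exactly when they are Markov equivalent, that is, when they have the same skeleton and v-structures (Verma and Pearl, 1990). Equivalently, they are connected by reversals of covered edges (Chickering, 1995). One model contains another exactly when the graphs are connected by such reversals and by edge additions. This was conjectured by Meek (1997) and proved by Chickering (2002).

For non-Gaussian data, the conditionals are often taken to be generalized linear models. Logistic regressions give sigmoid belief networks (Neal, 1992), and multinomial logit regressions give sparse models for categorical data (Gu et al., 2019). Combinations of Gaussian, binomial and Poisson regressions are known as additive Bayesian networks (Kratzer et al., 2023). It has long been understood that Markov equivalent DAGs need not give the same model in these settings (see Heckerman, 1998).

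Several partial answers are available. Park and Raskutti (2018) identify the DAG from overdispersion for Poisson and other families with quadratic variance function; their argument does not apply to binary variables. Ni and Mallick (2022) orient the edge between two ordinal variables, and Mishra and Mitra (2026) orient edges that join an ordinal node to an exponential family node. For generalized linear DAGs, including logistic ones, Deng et al. (2026) prove an identifiability result that recovers the minimal structure among all topological orders. To our knowledge, no description has been given of which DAGs define the same model, or of when one model contains another, even if all variables are binary. In this paper, we solve both problems.

Our starting point is an idea of Yu et al. (2020), who identify DAGs for zero-inflated data. They set all variables but one to zero and examine the normalizing constants of the children of the remaining variable. These constants, of the form $1+\exp(\cdot)$, cannot be absorbed into the variable's own conditional density. For a binary parent the argument fails as it stands, because every function of one binary variable can be absorbed. We therefore study normalizing constants as functions of up to three variables and follow them through marginalization. This determines exactly when absorption is possible.

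Three other ideas are borrowed. Reducing a generic statement to one example on a subgraph is familiar from proofs of faithfulness (Meek, 1995). Rolland et al. (2022) detect sinks from the form of the log-density. Auxiliary source nodes are used for interventional equivalence by Yang et al. (2018). Our results also parallel those of Rothenhäusler et al. (2018) for partially linear Gaussian models.

In Section 2 we define the models. Section 3 contains the identifiability results, the main one being Theorem 3. Section 4 gives examples and consequences for graph search. Proofs are collected in the Appendix.

Throughout, $y_S=(y_v)_{v\in S}$, and $\mathrm{pa}_{\mathcal G}(v)$ is the set of parents of $v$ in $\mathcal G$. The *Markov blanket* of $v$ consists of its parents, its children, and the other parents of its children.

## 2. Directed Graphical Models with Generalized Linear Conditionals

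### 2.1 Node Conditionals

**Definition 1 (Node types).** Each node $v$ has a state space $\mathcal Y_v$, a statistic $T_v$, and a family of densities $f_v(\cdot\mid\eta)$ of one of three types.

1. *Categorical.* Here $\mathcal Y_v=\{0,\dots,r_v\}$ with $r_v\ge1$ carries counting measure $\nu_v$, and $T_v(y)$ is the vector of indicators of the levels $1,\dots,r_v$. The density is
$$f_v(y\mid\eta)=\exp\{\eta^\top T_v(y)-A_v(\eta)\},\qquad A_v(\eta)=\log\int e^{\eta^\top T_v}\,d\nu_v. \tag{1}$$
The node is *binary* if $r_v=1$.
2. *Rigid.* The density is (1) with $T_v(y)=y$, for a fixed measure $\nu_v$ on $\mathbb R$ whose support $\mathcal Y_v$ has at least three points. The function $A_v$ is finite on $\mathbb R$ and is not quadratic.
3. *Gaussian.* Here $\mathcal Y_v=\mathbb R$, $T_v(y)=y$, and $f_v(\cdot\mid\eta)$ is the $N(\eta,\sigma_v^2)$ density, with $\sigma_v^2>0$ a free parameter.

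Rigid nodes include Poisson variables, binomial variables with at least two trials, and all nondegenerate natural exponential families on a bounded set of at least three points. For binary nodes, $A_v(\eta)=A(\eta)\equiv\log(1+e^\eta)$. For binary and rigid nodes, $A_v$ is analytic, strictly convex and not quadratic. The types are known and fixed. We write $\Gamma$ for the set of Gaussian nodes and $\Delta=\mathcal V\setminus\Gamma$.

### 2.2 Generalized Linear DAG Models

**Definition 2 (Generalized linear DAG model).** The model $\mathcal M(\mathcal G)$ of a DAG $\mathcal G$ consists of the distributions with density
$$p_\theta(y)=\prod_{v\in\mathcal V}f_v(y_v\mid\eta_v),\qquad \eta_v=b_v+\sum_{u\in\mathrm{pa}_{\mathcal G}(v)}B_{vu}T_u(y_u). \tag{2}$$
The parameter $\theta\in\Theta_{\mathcal G}$ collects all $b_v$, $B_{vu}$ and $\sigma_v^2$. Coefficients may be zero.

The densities are positive and continuous on $\prod_v\mathcal Y_v$, so equal distributions have equal densities everywhere. In any topological order of $\mathcal G$, the factor of $v$ is the conditional density of $Y_v$ given its predecessors. If this density does not depend on $y_u$, then $B_{vu}=0$.

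### 2.3 Independence Maps and Neutral Edges

We write $\mathcal G\le\mathcal H$ if every d-separation in $\mathcal H$ also holds in $\mathcal G$. Equivalently, every positive density that factors according to $\mathcal G$ also factors according to $\mathcal H$. It suffices to check this for linear Gaussian models, since these contain distributions faithful to $\mathcal G$ (Spirtes et al., 2000, Theorem 3.2). An edge $u\to v$ is *covered* if $\mathrm{pa}(v)=\mathrm{pa}(u)\cup\{u\}$. We will use Theorem 4 of Chickering (2002).

**Proposition 1.** *If $\mathcal G\le\mathcal H$, then a finite sequence of edge additions and covered edge reversals turns $\mathcal G$ into $\mathcal H$, such that every intermediate graph $\mathcal D$ is a DAG with $\mathcal D\le\mathcal H$.*

Our criteria are phrased in the following terms.

**Definition 3 (Free and pinned nodes).** A node is *free* in $\mathcal G$ if it is categorical and has at most two parents, all of them categorical. A node that is neither free nor Gaussian is *pinned* in $\mathcal G$. A covered edge is *neutral* if its endpoints are both Gaussian or both free.

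Thus the pinned nodes are the rigid nodes and the categorical nodes that have at least three parents or a non-categorical parent.

## 3. Identifiability

### 3.1 Strong Identifiability

Without categorical nodes, the normalizing constants determine the regressions of all non-Gaussian variables, whatever the parameter values.

**Theorem 2 (Identifiability without categorical nodes).** *Suppose no node is categorical, and let $\theta\in\Theta_{\mathcal G}$ and $\theta'\in\Theta_{\mathcal H}$ give the same distribution. Then every rigid node has the same predictor $\eta_v$ under $\theta$ and $\theta'$, and the two products of Gaussian conditionals agree. In particular, if all nodes are rigid and all edge coefficients are nonzero, then $\mathcal G=\mathcal H$.*

For Poisson and binomial networks this recovers the conclusion of Park and Raskutti (2018). The theorem also allows other families and Gaussian nodes.

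**Remark 1.** Categorical nodes admit exceptional parameters. Take a complete DAG on four binary nodes, with any edge coefficients and with $b_v=-\frac12\sum_uB_{vu}$. The distribution is invariant under $y\mapsto 1-y$, so in $\pm1$ coding its log-density has only terms of even degree. There is no term of degree four, since each normalizing constant involves at most three variables. Hence the joint distribution and its trivariate marginals have quadratic log-densities, and the distribution lies in the model of every complete DAG. By Corollary 4, these models are not all equal.

### 3.2 Model Inclusion and Equivalence

We now allow all three types of nodes.

**Theorem 3 (Model inclusion).** *For DAGs $\mathcal G$ and $\mathcal H$ on $\mathcal V$, the following are equivalent.*

*(i) $\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal H)$.*

*(ii) $\mathcal H$ has a subgraph $\mathcal H^*$ on $\mathcal V$ with $\mathcal G\le\mathcal H^*$, such that every node that is free in $\mathcal G$ is free in $\mathcal H^*$, and every node that is pinned in $\mathcal G$ has the same parents in $\mathcal H^*$ as in $\mathcal G$.*

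*(iii) $\mathcal H$ can be obtained from $\mathcal G$ by a sequence of edge additions and reversals of neutral edges, with all intermediate graphs acyclic.*

The equivalence of (i) and (iii) is the analogue of Meek's conjecture. Applying the theorem in both directions gives the analogue of the Verma–Pearl criterion.

**Corollary 4 (Model equivalence).** *The following are equivalent.*

*(a) $\mathcal M(\mathcal G)=\mathcal M(\mathcal H)$.*

*(b) $\mathcal G$ and $\mathcal H$ have the same skeleton and v-structures, and every node that is pinned in one of them has the same parents in the other.*

*(c) $\mathcal H$ can be obtained from $\mathcal G$ by a sequence of reversals of neutral edges.*

### 3.3 Generic Identifiability

These relations between models also govern almost every single distribution.

**Theorem 5 (Generic identifiability).** *For every DAG $\mathcal G$ and Lebesgue almost every $\theta\in\Theta_{\mathcal G}$, the DAGs $\mathcal H$ with $p_\theta\in\mathcal M(\mathcal H)$ are exactly those described in Theorem 3. Among them, the DAGs with the fewest edges are exactly those described in Corollary 4.*

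The competing DAG $\mathcal H$ is arbitrary. It may be denser than $\mathcal G$, and $p_\theta$ need not be faithful to it. For purely categorical data the result reads as follows.

**Corollary 6 (Logistic and multinomial logit networks).** *Suppose all nodes are categorical. A generic distribution in $\mathcal M(\mathcal G)$ determines the Markov equivalence class of $\mathcal G$, the nodes with at least three parents, and the parent sets of these nodes. Every DAG that shares these features with $\mathcal G$ has the same model.*

### 3.4 Ordinal Variables

The same reduction to subgraphs applies to the ordinal networks of Ni and Mallick (2022), which fall outside Definition 2. Let $Y_v\in\{1,\dots,L_v\}$, and let $F$ be a real-analytic distribution function with $F'>0$ on $\mathbb R$. Let $\mathcal M^F(\mathcal G)$ be defined by
$$\mathbb P\big(Y_v\le l\mid y_{\mathrm{pa}(v)}\big)=F\Big(\gamma_{vl}-\sum_{u\in\mathrm{pa}(v)}\beta_{vu}(y_u)\Big),\qquad 1\le l<L_v,$$
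where the thresholds $\gamma_{vl}$ increase in $l$, and the functions $\beta_{vu}$ are arbitrary subject to $\beta_{vu}(1)=0$. Their bivariate theorem extends to all DAGs.

**Theorem 7 (Ordinal networks).** *Suppose $L_v\ge3$ for all $v$. For almost every parameter of $\mathcal M^F(\mathcal G)$, the distribution lies in $\mathcal M^F(\mathcal H)$ only if every edge of $\mathcal G$ is an edge of $\mathcal H$.*

## 4. Examples and Graph Search

### 4.1 Examples

(A) Start from a triangle of binary nodes, and repeatedly add a binary node with three mutually adjacent parents. The resulting DAG has no v-structures, so conditional independence orients none of its edges. By Corollary 6, all edges outside the first triangle are oriented. Likewise, the $d!$ complete DAGs on $d\ge3$ binary nodes fall into equivalence classes of size six.

(B) Let $u$ and $v$ be binary, with edges $z\to u$, $z\to v$ and $u\to v$. If $z$ is categorical, the edge $u\to v$ can be reversed. If $z$ is Gaussian or Poisson, then $u$ and $v$ are pinned and the DAG is identifiable.

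(C) Let a binary source have $k$ binary children. For $k\le2$, the model is contained in that of a complete DAG in which the source comes last. For $k\ge3$ it is not, although the conditional distribution of the source given its children is still logistic.

### 4.2 Graph Search

Condition (ii) of Theorem 3 can be checked in polynomial time. Fix a topological order $\prec$ of $\mathcal H$. Let $\mathcal G_\prec$ contain $u\to v$ whenever $u\prec v$ and the other predecessors of $v$ do not d-separate $u$ from $v$ in $\mathcal G$. This is the smallest DAG consistent with $\prec$ that satisfies $\mathcal G\le\mathcal G_\prec$, and its skeleton contains that of $\mathcal G$. Hence (ii) holds if and only if it holds with $\mathcal H^*=\mathcal G_\prec$.

The number of coefficients on an edge does not depend on its direction. Penalized likelihood scores such as the BIC are therefore constant on the classes of Corollary 4, and these classes are the proper target of a search. Markov equivalence classes are in general too coarse, since their members can define different models.

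## 5. Discussion

We have characterized equivalence, inclusion and generic identifiability for generalized linear DAG models with canonical links. An edge can be reversed without changing the model only when the normalizing constants involved can be absorbed. This happens for Gaussian variables, whose log-normalizing constants are quadratic. It also happens for categorical variables with at most two categorical parents, whose log-normalizing constants are pairwise interactions.

Our results concern population distributions with all variables observed. They do not cover families with a restricted natural parameter, such as the gamma and negative binomial families, or predictors with interactions. Non-canonical links are treated only in Theorem 7. It would also be useful to quantify the sample size needed to detect the three-way interactions that orient edges in logistic networks.

## Appendix. Proofs

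We begin with five lemmas and then prove the results of Section 3 in order. We write $\mathcal H_S$ for the subgraph of $\mathcal H$ induced by $S$, and $\mathcal H-u$ for $\mathcal H_{\mathcal V\setminus\{u\}}$.

**Lemma 8 (Submodels).** *Suppose $\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal H)$, and let $\mathcal G_0$ be any subgraph of $\mathcal G$, with node set $S$. Then $\mathcal M(\mathcal G_0)\subseteq\mathcal M(\mathcal H_S)$.*

*Proof of Lemma 8.* Extend a distribution in $\mathcal M(\mathcal G_0)$ by independent variables outside $S$, each drawn from its own family. The extension lies in $\mathcal M(\mathcal G)$, and hence in $\mathcal M(\mathcal H)$. The conditional density of a node in $S$ given its predecessors in $\mathcal H$ does not depend on the variables outside $S$. Their coefficients therefore vanish. ∎

**Lemma 9 (All or almost none).** *Let $(p_\theta)$ be positive continuous densities indexed by a connected open subset of a Euclidean space, with $\log p_\theta(y)$ analytic in $\theta$ for each $y$. If $p_\theta\in\mathcal M(\mathcal H)$ on a set of positive measure, then $p_\theta\in\mathcal M(\mathcal H)$ for all $\theta$.*

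*Proof of Lemma 9.* We use induction on $|\mathcal V|$, the empty case being trivial. Let $u$ be a sink of $\mathcal H$, fix $y_u^0\in\mathcal Y_u$, and put
$$D_\theta(y)=\log p_\theta(y)-\log p_\theta(y_u^0,y_{-u}).$$
Let $\mathcal L$ be the finite-dimensional space of functions
$$\{T_u(y_u)-T_u(y_u^0)\}^\top\Big\{b+\sum_{v\in\mathrm{pa}_{\mathcal H}(u)}B_vT_v(y_v)\Big\}+\kappa\{y_u^2-(y_u^0)^2\}, \tag{3}$$
where $\kappa=0$ unless $u$ is Gaussian. If $p_\theta\in\mathcal M(\mathcal H)$, then $D_\theta\in\mathcal L$.

Choose $\dim\mathcal L$ points whose values determine the elements of $\mathcal L$, and let $\hat D_\theta\in\mathcal L$ interpolate $D_\theta$ at these points. Its coefficients are analytic in $\theta$. For each $y$, the analytic function $\theta\mapsto D_\theta(y)-\hat D_\theta(y)$ vanishes on a set of positive measure, and so vanishes identically.

Thus, for all $\theta$, the conditional density of $Y_u$ given the other variables is a regression on $\mathrm{pa}_{\mathcal H}(u)$ as in (2), with parameters analytic in $\theta$. In the Gaussian case, $\kappa<0$ because $p_\theta$ is integrable. Dividing $p_\theta$ by this conditional gives the marginal density of $Y_{-u}$. These marginals satisfy the hypotheses of the lemma for $\mathcal H-u$, and the induction hypothesis applies. ∎

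In the next three lemmas, all categorical nodes are binary, so that $T_v(y)=y$ for every node. Lemma 10 is where the normalizing constants enter.

**Lemma 10 (The last node).** *Suppose no Gaussian node has a parent in $\mathcal G$, and $\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal H)$. Let $u$ be a sink of $\mathcal H$, and let $N$ be its Markov blanket in $\mathcal G$. Then $N\subseteq\mathrm{pa}_{\mathcal H}(u)$. If $u$ has a child in $\mathcal G$, then $u$ and all nodes in $N$ are binary, and $|N|\le2$.*

*Proof of Lemma 10.* We apply Lemma 8 to small subgraphs containing $u$, with nonzero coefficients on the retained edges. Since $u$ is a sink of $\mathcal H$, every density $p$ in such a submodel has two properties.

- (L1) The function $\log p(y)-\log p(y_u^0,y_{-u})$ has the form (3).
- (L2) The marginal density of the nodes other than $u$ lies in the model of some DAG on these nodes.

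We also use two elementary facts.

- (F1) Let $g:\mathbb R\to\mathbb R$ be bounded and strictly monotone, and let $z_0<z_1<z_2$. For some $b$ and $w\ne0$, the map $z\mapsto g(b+wz)$ is not affine on $\{z_0,z_1,z_2\}$. Indeed, with $b=s-wz_1$ and $w\to\infty$, the three values tend to $g(-\infty)$, $g(s)$ and $g(\infty)$, and $s$ is arbitrary.
- (F2) If $\omega\in\mathbb R^3$ has no zero entry and $b$ is sufficiently negative, then $y\mapsto A(b+\omega^\top y)$ has a nonzero third mixed difference on $\{0,1\}^3$. Indeed, this difference is $e^b\prod_i(e^{\omega_i}-1)+O(e^{2b})$.

*Step 1: $N\subseteq\mathrm{pa}_{\mathcal H}(u)$.* For a parent or child $z$ of $u$, keep only the edge between them. The conditional density of $Y_u$ then depends on $y_z$. For another parent $z$ of a child $c$, keep $u\to c\leftarrow z$. The log-density contains the term $-A_c(b+wy_u+w'y_z)$, whose mixed difference in $(y_u,y_z)$ is nonzero by strict convexity. In both cases (L1) gives $z\in\mathrm{pa}_{\mathcal H}(u)$.

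From now on, assume that $u$ has a child.

*Step 2: $u$ and its children are binary.* Keep one edge $u\to c$, and note that $c$ is not Gaussian. If $u$ is rigid, (L1) makes $A_c(b+wy_u)$ affine on at least three points, contradicting strict convexity. If $u$ is Gaussian, (L1) makes $A_c$ quadratic, which is false. So $u$ is binary.

The marginal density of $Y_c$ is then $\alpha e^{by_c}+\beta e^{(b+w)y_c}$ with $\alpha,\beta>0$. Its logarithm is strictly convex, whereas (L2) requires it to be affine on $\mathcal Y_c$. So $c$ is binary.

*Step 3: all nodes in $N$ are binary.* Suppose $z\in N$ is not binary, so that $\mathcal Y_z$ has at least three points. If $z$ is a parent of a child $c$ of $u$, keep $u\to c\leftarrow z$ and give $u\to c$ the coefficient $1$. By (L1), $g(b+wy_z)$ is affine in $y_z$ for all $b$ and $w$, where $g(t)=A(t+1)-A(t)$. This contradicts (F1).

Otherwise $z$ is a parent of $u$, and we keep $z\to u\to c$ for a child $c$. The log odds of $Y_c$ given $Y_z$ equal $g(b+wy_z)$, where now
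$$g(t)=\operatorname{logit}\frac{q_0+q_1e^t}{1+e^t},\qquad q_i=\mathbb P(Y_c=1\mid Y_u=i),\quad q_0\ne q_1.$$
In any two-node model, the only interaction in the log-density is a multiple of $y_zy_c$. By (L2) these log odds are therefore affine in $y_z$, again contradicting (F1).

*Step 4: every child $c$ of $u$ has at most two parents.* Otherwise keep three edges into $c$, one of them from $u$. By (F2), the log-density can have a three-way interaction among these parents, contradicting (L1).

*Step 5: $|N|\le2$.* Suppose $|N|\ge3$. Choose three nodes of $N$, taking as many children of $u$ as possible. Keep one edge for each chosen node $z$: the edge $u\to z$ if $z$ is a child, the edge $z\to u$ if $z$ is a parent, and otherwise an edge from $z$ to a child of $u$. In the last case all children of $u$ have been chosen.

Every node of this subgraph has at most two parents. So the log-density is a quadratic polynomial, which we write as
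$$\log p=q(y)+y_u(\beta+\omega^\top y),$$
where $y\in\{0,1\}^3$ collects the three chosen variables and $q$ is quadratic. Each entry of $\omega$ is either an edge coefficient or, up to sign, a mixed difference as in Step 1, so it is nonzero. Varying $b_u$ makes $\beta$ arbitrary without changing $\omega$.

The marginal log-density of $y$ is $q(y)+A(\beta+\omega^\top y)$. By (F2), it has a three-way interaction for suitable $\beta$. But every model on three binary nodes has quadratic log-densities. This contradicts (L2). ∎

**Lemma 11 (The non-Gaussian conditionals).** *Suppose no Gaussian node has a parent in $\mathcal G$, and $\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal H)$. Then $\mathcal H$ has a subgraph $\mathcal H'$ on $\mathcal V$ with $\mathcal G\le\mathcal H'$, in which the free nodes of $\mathcal G$ are free and all other nodes have the same parents as in $\mathcal G$.*

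*Proof of Lemma 11.* We use induction on $|\mathcal V|$. Let $u$ and $N$ be as in Lemma 10. We construct a DAG $\mathcal G_1$ on $\mathcal V\setminus\{u\}$ with three properties.

1. The nodes other than $u$ that are free in $\mathcal G$ are free in $\mathcal G_1$, and the remaining ones have the same parents as in $\mathcal G$.
2. If a positive density, on any state spaces, factors according to $\mathcal G$, then its marginal on $\mathcal V\setminus\{u\}$ factors according to $\mathcal G_1$.
3. The marginals of $\mathcal M(\mathcal G)$ include $p_\theta$ for all $\theta$ in a nonempty open subset of $\Theta_{\mathcal G_1}$.

If $u$ is a sink of $\mathcal G$, take $\mathcal G_1=\mathcal G-u$. Otherwise let $c$ be a child of $u$. By Lemma 10, the nodes in $N\cup\{u\}$ are binary and $|N|\le2$. In particular, $u$ and its children are free. There are three cases. In each, only the factors of $u$ and its children involve $y_u$, and properties 1 and 2 follow by summing or integrating their product over $y_u$.

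*Case $N=\{c\}$.* Here $u$ is a source and the only parent of $c$. Take $\mathcal G_1=\mathcal G-u$. A zero coefficient on $u\to c$ gives property 3.

*Case $N=\{a,c\}$, with $a$ not a child of $u$.* Here $\mathrm{pa}(u)\subseteq\{a\}$ and $\mathrm{pa}(c)\subseteq\{a,u\}$, and $a$ is an ancestor of $c$. Let $\mathcal G_1$ be $\mathcal G-u$ with $\mathrm{pa}(c)=\{a\}$. If $a\to c$ is in $\mathcal G$, a zero coefficient on $u\to c$ gives property 3. Otherwise $a\to u\to c$ is in $\mathcal G$, and we fix the parameters of $c$ with a nonzero coefficient on $u\to c$. The conditional table of $Y_c$ given $Y_a$ is then an invertible affine image of the conditional table of $Y_u$ given $Y_a$. The latter is an arbitrary positive table, so property 3 holds.

*Case $N=\{a,c\}$, with both nodes children of $u$.* Here $u$ is a source, and all parents of $a$ and $c$ lie in $\{u,a,c\}$. Let $\mathcal G_1$ be $\mathcal G-u$ with $\mathrm{pa}(a)=\varnothing$ and $\mathrm{pa}(c)=\{a\}$. Give any edge of $\mathcal G$ between $a$ and $c$ the coefficient zero, and fix the parameters of $a$ with a nonzero coefficient on $u\to a$. The joint table of $(Y_a,Y_c)$ is then an invertible linear image of that of $(Y_u,Y_c)$, which is an arbitrary positive table. So property 3 holds.

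Since $u$ is a sink of $\mathcal H$, the marginals of $\mathcal M(\mathcal G)$ lie in $\mathcal M(\mathcal H-u)$. Property 3 and Lemma 9 give $\mathcal M(\mathcal G_1)\subseteq\mathcal M(\mathcal H-u)$. Apply the induction hypothesis to this inclusion, and add $u$ to the resulting graph as a sink with parents $N$. Call the result $\mathcal H'$. It is a subgraph of $\mathcal H$ by Lemma 10.

If a positive density factors according to $\mathcal G$, the conditional of $Y_u$ given all other variables depends only on $y_N$. With property 2, this gives $\mathcal G\le\mathcal H'$. The claim about parents follows from property 1 for nodes other than $u$. The node $u$ either keeps its parents or is free in both graphs. ∎

**Lemma 12 (The Gaussian conditionals).** *Suppose only Gaussian nodes have parents in $\mathcal G$, and $\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal H)$. For every $\theta\in\Theta_{\mathcal G}$, the product $K(y_\Gamma\mid y_\Delta)$ of the Gaussian conditionals equals a product of linear Gaussian regressions of the nodes $v\in\Gamma$ on $\mathrm{pa}_{\mathcal H}(v)$. This identity holds for all real $y_\Delta$.*

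*Proof of Lemma 12.* Fix a topological order $\prec$ of $\mathcal H$. We claim that a node $k\in\Delta$ precedes each of its descendants in $\mathcal G$. Keep only a directed path that starts at $k$, with nonzero coefficients. By Lemma 8, the $\prec$-first node on this path has its marginal distribution in its own family. Every node on the path other than $k$ is a nonzero multiple of $Y_k$ plus an independent normal variable. Since $A_k$ is not quadratic, such a sum is not normal. So $k$ comes first.

We can thus write $Y_\Gamma=\mu+CY_\Delta+\varepsilon$, where $\varepsilon$ is normal and independent of $Y_\Delta$, and $C_{vk}=0$ unless $k\prec v$. Let $v\in\Gamma$, and let $U$ be its set of predecessors. The variables $Y_v$ and $Y_{\Gamma\cap U}$ involve $Y_\Delta$ only through $Y_{\Delta\cap U}$. Hence the conditional density of $Y_v$ given $Y_U$ is the conditional density of $y_v$ given $y_{\Gamma\cap U}$ computed from $K(\cdot\mid y_\Delta)$.

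This is a linear Gaussian regression. Its coefficients vanish outside $\mathrm{pa}_{\mathcal H}(v)$, because the distribution lies in $\mathcal M(\mathcal H)$. Multiplying over $v\in\Gamma$ gives the result. ∎

*Proof of Theorem 2.* The density $p_\theta$ has the form
$$K(y_\Gamma\mid y_\Delta)\prod_{k\in\Delta}f_k(y_k\mid\eta_k). \tag{4}$$
Here $\eta_k$ is affine in $y_{-k}$, and $K$ is a normal density with constant covariance and mean affine in $y_\Delta$. We show by induction on $|\mathcal V|$ that if any function of the form (4) equals $p_{\theta'}\in\mathcal M(\mathcal H)$, then its factors agree with those of $p_{\theta'}$. Let $u$ be a sink of $\mathcal H$, and fix all other variables.

Suppose $u$ is rigid. Then $\log p_{\theta'}$ is affine in $y_u$, and so is $\log f_u$ in (4). The logarithm of each other factor in (4) is concave in $y_u$, and strictly concave if that factor involves $y_u$. Since $\mathcal Y_u$ has at least three points, no other factor involves $y_u$. Comparing slopes gives $\eta_u=\eta'_u$. We cancel the factor of $u$ and apply the induction hypothesis.

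Suppose $u$ is Gaussian. Then $\log p_{\theta'}$ is quadratic in $y_u$. Writing $\eta_k=a_k+w_ky_u$, we see that $t\mapsto\sum_kA_k(a_k+w_kt)$ is a polynomial of degree at most two. Up to a constant, it is the cumulant generating function of $\sum_kw_kZ_k$ for independent $Z_k\sim f_k(\cdot\mid a_k)$. This sum is therefore normal or constant. By the theorem of Cramér (1936), so is each of its independent summands. No $Z_k$ is normal or constant, so all $w_k$ vanish.

Thus $y_u$ occurs in (4) only through $K$, and the conditional density of $y_u$ computed from $K$ is the factor of $u$ in $p_{\theta'}$. Integrating over $y_u$ gives an identity of the same form on $\mathcal V\setminus\{u\}$, and the induction hypothesis applies. ∎

*Proof of Theorem 3.* **(iii) ⇒ (i).** Adding an edge enlarges the model. Let $u\to v$ be neutral, with $P=\mathrm{pa}(u)$. We show that the product of the conditionals of $u$ and $v$ can be refactored in the reverse order.

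If both nodes are Gaussian, this product is a bivariate normal density with constant covariance and mean affine in the statistics of $P$. This description is symmetric in $u$ and $v$.

If both nodes are free, then $P$ is empty or is a single categorical node. The logarithm of the product is a sum of functions of at most two variables each. So the conditional of $Y_u$ given $(Y_v,Y_P)$ is a multinomial logit regression with additive predictor. The conditional of $Y_v$ given $Y_P$ is also of the form (2), since every positive table given at most one categorical parent is.

**(i) ⇒ (ii).** We first reduce to binary nodes. Take a distribution in the version of $\mathcal M(\mathcal G)$ in which all categorical nodes are binary. Independently at each categorical node $v$, replace the value $1$ by a uniformly chosen level in $\{1,\dots,r_v\}$. The new distribution lies in $\mathcal M(\mathcal G)$, and hence in $\mathcal M(\mathcal H)$. Evaluating its conditionals at the levels $0$ and $1$ shows that the original distribution lies in the binary version of $\mathcal M(\mathcal H)$. Condition (ii) does not involve the numbers of levels, so we may assume that all categorical nodes are binary.

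Let $\mathcal G^\Delta$ and $\mathcal G^\Gamma$ be the subgraphs of $\mathcal G$ on $\mathcal V$ that keep only the edges into $\Delta$ and into $\Gamma$, respectively. Both of their models lie in $\mathcal M(\mathcal H)$. Lemma 11, applied to $\mathcal G^\Delta$, gives a subgraph $\mathcal H'$ of $\mathcal H$ in which the Gaussian nodes are sources. Let $\mathcal H^*$ consist of $\mathcal H'$ and all edges of $\mathcal H$ into $\Gamma$. The conditions on free and pinned nodes hold by Lemma 11.

To show $\mathcal G\le\mathcal H^*$, take a linear Gaussian model on $\mathcal G$, with all variables real. Write its density as $K_\Delta K_\Gamma$, the products of the conditionals of the nodes in $\Delta$ and in $\Gamma$. By Lemma 12 applied to $\mathcal G^\Gamma$, the factor $K_\Gamma$ is a product of conditionals given the parents in $\mathcal H^*$.

Now multiply $K_\Delta$ by independent standard normal densities for the nodes in $\Gamma$. The result factors according to $\mathcal G^\Delta$, and hence according to $\mathcal H'$. The nodes in $\Gamma$ are sources in both graphs, so their factors cancel. Thus $K_\Delta$ is also a product of conditionals given the parents in $\mathcal H^*$, as required.

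**(ii) ⇒ (iii).** We may assume $\mathcal H=\mathcal H^*$, since the remaining edges can be added at the end. Partition $\mathcal V$ into *blocks*: the set $\Gamma$, the set $\Phi$ of nodes that are free in $\mathcal G$, and one singleton for each node that is pinned in $\mathcal G$. For each nonempty block other than $\Phi$, introduce two new source nodes, each with an edge to every node of that block. Adding these to $\mathcal G$ and $\mathcal H$ gives DAGs $\mathcal G^+$ and $\mathcal H^+$.

We first show $\mathcal G^+\le\mathcal H^+$. Take a linear Gaussian model on $\mathcal G^+$, and condition on the values $s$ of the new nodes. The conditional density factors according to $\mathcal G$, and hence according to $\mathcal H$:
$$\prod_{v\in\mathcal V}f_v^{\mathcal G}=\prod_{v\in\mathcal V}f_v^{\mathcal H}.$$
A pinned node has the same parents in both graphs, so its two factors agree and cancel. The nodes in $\Phi$ have no parents in $\Gamma$ in either graph. Integrating over $y_\Gamma$ therefore shows that the two products over $\Phi$ agree, and then so do the two products over $\Gamma$.

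Each $f_v^{\mathcal H}$ is recovered from the product over its block by successive integration in the order of $\mathcal H$. So it depends on $s$ only through the new nodes attached to that block. Thus the joint density factors according to $\mathcal H^+$.

Apply Proposition 1 to $\mathcal G^+\le\mathcal H^+$. Along the resulting sequence the skeleton only grows, so the new nodes gain no edges. An edge out of a new node is never covered, because its head has the twin of that node as a parent, and the twins are not adjacent. So these edges are never reversed.

The endpoints of a covered edge within $\mathcal V$ must then have the same new parents, and so they lie in the same block. Consequently,

(∗) an edge between different blocks, once present, keeps its direction and belongs to $\mathcal H$.

Deleting the new nodes gives a sequence of additions and covered reversals from $\mathcal G$ to $\mathcal H$. Reversals within $\Gamma$ are neutral. Consider the reversal of $u\to v$ with $u,v\in\Phi$ in an intermediate graph $\mathcal D^+$, and let $P=\mathrm{pa}_{\mathcal D^+}(u)$. All nodes in $P$ are categorical, by (∗) and because $u$ is free in $\mathcal H$. It remains to exclude that $P$ contains two distinct nodes $a$ and $c$.

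Suppose $a$ and $c$ are adjacent in $\mathcal H$. Then $\{a,c,u,v\}$ is a clique of $\mathcal H$. Its last node has at least three parents and so is not in $\Phi$. It is therefore $a$ or $c$. But then (∗) makes it a parent of $u$ in $\mathcal H$, a contradiction.

Suppose $a$ and $c$ are not adjacent in $\mathcal H$. Then some set $S$ d-separates them in $\mathcal H^+$, and hence in $\mathcal D^+$. Since $u$ and $v$ are common children of $a$ and $c$ in $\mathcal D^+$, neither lies in $S$. The paths $a-u-c$ and $a-v-c$ are blocked by $S$ in $\mathcal H^+$, so $u$ and $v$ are colliders on them. As $u$ and $v$ are adjacent, one of them has three parents in $\mathcal H$. This is again a contradiction.

Hence $|P|\le1$, and the reversed edge is neutral. ∎

*Proof of Corollary 4.* If (a) holds, Theorem 3(iii) applies in both directions. The two graphs then have equally many edges, so the sequence from $\mathcal G$ to $\mathcal H$ contains no additions. This is (c).

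Reversing a covered edge preserves the skeleton and the v-structures (Chickering, 1995). If the edge is neutral, the reversal changes only the parents of two nodes that are not pinned before or after it. So (c) implies (b).

If (b) holds, the two graphs are Markov equivalent and have the same pinned nodes, and hence the same free nodes. Then Theorem 3(ii) holds in both directions with no edges deleted, which gives (a). ∎

*Proof of Theorem 5 and Corollary 6.* For each $\mathcal H$ with $\mathcal M(\mathcal G)\not\subseteq\mathcal M(\mathcal H)$, Lemma 9 shows that $\{\theta\in\Theta_{\mathcal G}:p_\theta\in\mathcal M(\mathcal H)\}$ is a null set. Outside the union of these finitely many sets, $p_\theta\in\mathcal M(\mathcal H)$ holds if and only if $\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal H)$. By Theorem 3(iii), such an $\mathcal H$ has at least as many edges as $\mathcal G$, with equality exactly when Corollary 4(c) holds. If all nodes are categorical, the pinned nodes are those with at least three parents, and Corollary 6 follows from Corollary 4(b). ∎

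*Proof of Theorem 7.* A positive table lies in $\mathcal M^F(\mathcal H)$ if and only if the values $F^{-1}\{\mathbb P(Y_v\le l\mid\text{predecessors of }v)\}$ satisfy certain linear equations. These values are analytic in the parameters of $\mathcal M^F(\mathcal G)$. So either $\mathcal M^F(\mathcal G)\subseteq\mathcal M^F(\mathcal H)$, or only a null set of parameters gives distributions in $\mathcal M^F(\mathcal H)$.

Suppose the inclusion holds, and let $u\to v$ be an edge of $\mathcal G$. The proof of Lemma 8 applies unchanged, so the two-node model of $u\to v$ lies in that of $\mathcal H_{\{u,v\}}$. It contains dependent variables, so $u$ and $v$ are adjacent in $\mathcal H$. Assume for contradiction that $v\to u$ is in $\mathcal H$.

Take $\beta_{vu}(1)=\beta_{vu}(2)=0$ and $\beta_{vu}(l)=1$ for $l\ge3$. Fix the thresholds of $v$, and let $\mathbb P(Y_u=1)=\mathbb P(Y_u=2)$. With $q_y=\mathbb P(Y_u\le2\mid Y_v=y)$, we have $\mathbb P(Y_u=1\mid Y_v=y)=q_y/2$. The model of $v\to u$ requires that $g(q_y)$ does not depend on $y$, where
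$$g(q)=F^{-1}(q)-F^{-1}(q/2).$$
By Bayes' rule, $\operatorname{logit}q_y=\operatorname{logit}\mathbb P(Y_u\le2)+\rho_y$, where $\rho_y$ depends only on the thresholds of $v$ and $\rho_1>0>\rho_{L_v}$. The probability $\mathbb P(Y_u\le2)$ is arbitrary in $(0,1)$. So $g$ is a continuous periodic function of $\operatorname{logit}q$, and is therefore bounded. But $g(q)\to\infty$ as $q\to1$. This contradiction shows that $u\to v$ is an edge of $\mathcal H$. ∎
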